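\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{{\mathcal G}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ho}{{\rm hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Optimal homogenization rates for cross-diffusion systems]{Optimal convergence rates in the homogenization of degenerate cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degenerate cross-diffusion systems with an entropy structure are homogenized in periodic, possibly perforated media with no-flux boundary conditions. If the coefficients are products of a measurable function of the cell variable and a function of the densities, the limit is identified under the hypotheses of the existence theory alone. As long as the macroscopic solution is regular and avoids the degenerate states, every entropy solution converges to it with the optimal rate $O(\eps)$ in $L^\infty(0,T;L^2)$. The same rate holds without the product structure in dimension at most two, or for continuous coefficients. Two counterexamples show that, for general coefficients, no macroscopic flux law need exist at degenerate states, and that the exponent of the rate can be arbitrarily small in dimension at least three.
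\end{abstract}

\keywords{Periodic homogenization, cross-diffusion, convergence rate, relative entropy, perforated domain}
\subjclass[2020]{35B27, 35K51, 35K59, 35K65}

\maketitle

\section{Introduction}

Cross-diffusion systems describe mixtures in which the gradient of one component drives the flux of another. Examples are ions in a channel, gases in a porous solid, and cells in a tissue. The diffusion matrix is usually not positive definite and may degenerate, so that an entropy inequality is often the only source of estimates \cite{BDPS10,Jue15}. When the medium has a microstructure of size $\eps$, one would like to replace the system by a macroscopic one and to know the resulting error.

For linear problems, the error is of order $\eps$ in $L^2$. This is known for elliptic equations and systems \cite{Gri06,Sus13,ZhPa16}, for locally periodic coefficients \cite{Sen20}, and for parabolic systems \cite{GeSh17}. Nonlinear error estimates exist for monotone operators in perforated domains \cite{WXZ20} and for particular thermo-diffusion models \cite{KhMu17,MuRe16}. Semilinear elliptic systems were treated by implicit function theorems in \cite{NeRe23,Rec26}, and a qualitative limit for a nonlinear drift-diffusion system was obtained in \cite{BGN22}.

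The homogenization of general cross-diffusion systems is due to J\"ungel and Ptashnyk \cite{JuPt19}. They consider either coefficients $P(x/\eps)a(u)$ with a diagonal matrix $P$, or a perforated domain. They prove the convergence of a subsequence, separately for degeneracies of porous-medium type and for an ion-transport model. In the first case they require an upper bound on the product of the Hessian of the entropy and $a$ (their Assumption A6), which fails for the Maxwell--Stefan equations. We know of no later work that removes this bound or gives a rate.

In this paper, we consider general coefficients $A(x/\eps,u)$, so that the medium may affect each species differently. For the product coefficients of \cite{JuPt19}, we remove Assumption A6, treat both degeneracies at once, and show that the limit satisfies the entropy inequality. Our main result is that the error is of order $\eps$ whenever the macroscopic solution is regular. It holds for all entropy solutions, for merely measurable $P$, and in perforated domains, and it is complemented by a lower bound of the same order. We also extend these results to coefficients without product structure, and we show by counterexamples that such an extension cannot hold without restrictions.

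The rate is proved by the relative entropy method, known from weak--strong uniqueness theorems \cite{ChJu19,Fis17,GHJ26,HeJu25}. Two obstacles arise. First, even the recent result \cite{GHJ26} needs the gradient of the comparison function in $L^p$ with $p>d$, which correctors for measurable coefficients do not provide. Second, the usual two-scale expansion loses a factor $\eps^{1/2}$ at the boundary. We therefore compare with a truncated elliptic projection of the entropy variable, in the spirit of Wheeler \cite{Whe73}, and we replace the gradient bound by a Caccioppoli inequality. The linear estimates adapt the smoothing and duality arguments of \cite{Sen20,Sus13,ZhPa16} and the compactness method of \cite{AvLi87}. The example with a slow rate builds on De Giorgi's unbounded solution of an elliptic system \cite{DeG68}.

The models and results are stated in Section \ref{sec.main}, and the three theorems are proved in Sections \ref{sec.1}--\ref{sec.3}. Appendix \ref{app.tools} collects standard tools, Appendix \ref{app.exist} shows that entropy solutions exist, and Appendix \ref{app.ex} contains examples.

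\section{Formulation of the microscopic models and main results}\label{sec.main}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $Y=(0,1)^d$. (Rectangular cells are reduced to this one by a linear change of variables.) Let $Y_0$ be an open, possibly empty set with $\overline Y_0\subset Y$ such that $Y_1=Y\setminus\overline Y_0$ is a connected Lipschitz domain, and set $\theta=|Y_1|$. The domain $\Omega^\eps$ is obtained from $\Omega$ by removing $\eps(k+\overline Y_0)$ for all $k\in\mathbb Z^d$ with $\eps(k+\overline Y)\subset\Omega$. We write $\Omega_T=\Omega\times(0,T)$ and $\Omega_T^\eps=\Omega^\eps\times(0,T)$. The microscopic problem for $u^\eps=(u_1^\eps,\ldots,u_n^\eps)$ is
\begin{equation}\label{micro}
\begin{aligned}
 &\pa_tu^\eps-\diver J^\eps=f(u^\eps),\quad J^\eps=A(x/\eps,u^\eps)\na u^\eps\quad\text{in }\Omega^\eps_T,\\
 &J^\eps\nu=0\ \text{ on }\pa\Omega^\eps,\qquad u^\eps(0)=u^0\ \text{ in }\Omega^\eps.
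\end{aligned}
\end{equation}
Here $\nu$ is the exterior normal, $\na u^\eps\in\R^{n\times d}$, and $A(y,u)$ is a linear map of $\R^{n\times d}$ that is $Y$-periodic in $y$. Matrices that depend only on $u$ act by multiplication from the left, and ``:'' is the Frobenius product. We make the following assumptions.

\begin{itemize}
\item[\bf H1.] Entropy: $\dom\subset\R^n$ is bounded, open, and convex. The function $h\in C^2(\dom)$ satisfies $h\ge1$ and $h''>0$, and $h':\dom\to\R^n$ is bijective. We extend $h$ to $\overline\dom$ by lower semicontinuity, allowing the value $+\infty$.
\item[\bf H2.] Degeneracy: There are $\alpha>0$ and $\Phi\in C(\overline\dom;\R^N)\cap C^1(\dom;\R^N)$ such that the level sets of $\Phi$ are convex, $\Phi'(u)$ is injective for $u\in\dom$, and
$$
 z:h''(u)A(y,u)z\ge\alpha|\Phi'(u)z|^2\quad\text{for }z\in\R^{n\times d},\ u\in\dom,\text{ a.e. }y.
$$
\item[\bf H3.] Flux: $A(y,u)z=B(y,u)\Phi'(u)z$ for $u\in\dom$, where $u\mapsto B(\cdot,u)\in L^\infty_{\rm per}(Y)$ is continuous on $\overline\dom$ and constant on the level sets of $\Phi$.
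\item[\bf H4.] Reaction: $f\in C(\overline\dom;\R^n)$ is constant on the level sets of $\Phi$, and $f\cdot h'\le\lambda h$ in $\dom$ for some $\lambda\ge0$.
\item[\bf H5.] Initial datum: $u^0:\Omega\to\overline\dom$ is measurable and $h(u^0)\in L^1(\Omega)$.
\end{itemize}
The coefficients are called {\em separable} if
\begin{equation}\label{sep}
 A(y,u)z=a(u)zP(y)^\top,\qquad B(y,u)Z=\widehat a(u)ZP(y)^\top
\end{equation}
for matrices $a(u)$, $\widehat a(u)$ and a bounded, uniformly positive definite $P(y)\in\R^{d\times d}$.

Let us comment on these hypotheses. They are what is used to construct solutions (Appendix \ref{app.exist}), and the normalization $h\ge1$ is achieved by adding a constant. All models of \cite{JuPt19} are separable. Assumptions A1--A5 of that paper give H1--H5 with $\Phi_i(u)=u_i^{s_i+1}$, provided that $h(u^0)$ is integrable and the quotients $a_{ij}(u)/u_j^{s_j}$ extend continuously to $\overline\dom$. The proof in \cite{JuPt19} relies on both properties as well. For the ion-transport model, $\Phi$ is not injective; see Appendix \ref{app.ex}.

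By H2, a level set of $\Phi$ that meets $\dom$ is a single point. By the inverse function theorem and a partition of unity, every $\eta\in C_c^1(\dom)$ is therefore a $C^1$ function of $\Phi$. Thus, if $\Phi(v)\in H^1$, then $\eta(v)\in H^1$. This defines $\na v$ a.e.\ on $\{v\in\dom\}$, where the chain rule holds. We introduce the entropy production
$$
 D(y,u,Z)=\begin{cases}
 z:h''(u)A(y,u)z+\lambda h(u)-f(u)\cdot h'(u)&\text{if }u\in\dom,\ Z=\Phi'(u)z,\\
 \alpha|Z|^2&\text{if }u\in\pa\dom,\\
 +\infty&\text{otherwise}.
 \end{cases}
$$
It satisfies $D\ge\alpha|Z|^2$, is convex in $Z$, and is a lower semicontinuous function of $(\Phi(u),Z)$.

\begin{definition}
An {\em entropy solution} of \eqref{micro} is a weakly continuous function $v:[0,T]\to L^2(\Omega^\eps;\R^n)$ with values in $\overline\dom$ such that $v(0)=u^0$, $\Phi(v)\in L^2(0,T;H^1(\Omega^\eps))$, $\pa_tv\in L^2(0,T;H^1(\Omega^\eps)')$, and, with $J=B(x/\eps,v)\na\Phi(v)$,
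\begin{align}
 &\int_0^T\langle\pa_tv,\varphi\rangle dt+\int_{\Omega_T^\eps}\big(J:\na\varphi-f(v)\cdot\varphi\big)dxdt=0,\label{weak}\\
 &e^{-\lambda t}\int_{\Omega^\eps}h(v(t))dx+\int_0^te^{-\lambda s}\int_{\Omega^\eps}D\big(x/\eps,v,\na\Phi(v)\big)dxds\le\int_{\Omega^\eps}h(u^0)dx\label{ei}
\end{align}
for all $\varphi\in L^2(0,T;H^1(\Omega^\eps;\R^n))$ and $t\in[0,T]$.
\end{definition}

For $u\in\dom$ and $\xi\in\R^{n\times d}$, let $\chi_\xi\in H^1_{\rm per}(Y_1;\R^n)$ be the solution with zero mean of the unit-cell problem
\begin{equation}\label{cell}
 \int_{Y_1}A(y,u)(\xi+\na_y\chi_\xi):\na_y\varphi\,dy=0\quad\text{for all }\varphi\in H^1_{\rm per}(Y_1;\R^n).
\end{equation}
Replacing $\varphi$ by $h''(u)\varphi$, we see that it is uniquely solvable by the Lax--Milgram lemma. We set
$$
 A_\ho(u)\xi=\frac1\theta\int_{Y_1}A(y,u)(\xi+\na_y\chi_\xi)dy.
$$
The subscript ``hom'' denotes the same construction for other coefficients. In particular, $P_\ho\in\R^{d\times d}$ is obtained from scalar cell problems. The macroscopic problem is
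\begin{equation}\label{macro}
 \pa_tu-\diver J=f(u)\ \text{ in }\Omega_T,\qquad J\nu=0\ \text{ on }\pa\Omega,\qquad u(0)=u^0,
\end{equation}
with the expected flux law $J=A_\ho(u)\na u$.

\begin{theorem}[Homogenization limit]\label{thm1}
Let H1--H5 hold and let $u^\eps$ be entropy solutions of \eqref{micro}. There are $u:\Omega_T\to\overline\dom$ with $\Phi(u)\in L^2(0,T;H^1(\Omega))$ and $J\in L^2(\Omega_T)$ solving \eqref{macro} weakly such that, along a subsequence and for all $p<\infty$,
$$
 \|\Phi(u^\eps)-\Phi(u)\|_{L^p(\Omega_T^\eps)}\to0,\qquad
 \one_{\Omega^\eps}(u^\eps,J^\eps)\rightharpoonup\theta(u,J)\quad\text{weakly in }L^2(\Omega_T).
$$
If $\Phi$ is injective, then $\|u^\eps-u\|_{L^p(\Omega_T^\eps)}\to0$. Moreover:

{\rm (i)} $J=A_\ho(u)\na u$ a.e.\ in $\{u\in\dom\}$.

{\rm (ii)} For separable coefficients, $J=\widehat a(u)\na\Phi(u)P_\ho^\top$ a.e.\ in $\Omega_T$. The limit $u$ is an entropy solution in $\Omega$ of the system \eqref{sep} with $P$ replaced by $P_\ho$ and $\alpha$ by $c_Y\alpha$, where $c_Y>0$ depends only on $Y_1$.
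\end{theorem}

For the error estimate, we need smoothness in the interior of $\dom$. Nothing is added at $\pa\dom$ or in the variable $y$.

\begin{itemize}
\item[\bf H6.] Smoothness: $\pa\Omega\in C^{1,1}$, $h\in C^4(\dom)$, $\Phi\in C^2(\dom)$, $f\in C^1(\dom)$, and $A\in C^2(\dom;L^\infty_{\rm per}(Y))$.
\end{itemize}

\begin{definition}
A solution $u$ of \eqref{macro} with $J=A_\ho(u)\na u$ is {\em regular} if it takes values in a compact subset of $\dom$ and
$$
 u\in L^\infty(0,T;W^{2,\infty}(\Omega)),\qquad \pa_tu\in L^\infty(0,T;W^{1,\infty}(\Omega))\cap L^2(0,T;H^2(\Omega)).
$$
\end{definition}

For smooth compatible data with values in a compact subset of $\dom$, such solutions exist at least for a short time \cite{Ama93}.

\begin{theorem}[Convergence rate]\label{thm2}
Let H1--H6 hold and let $u$ be a regular solution on $[0,T]$.

{\rm (i)} There are $\beta>0$ and $C>0$ such that, for small $\eps$, every entropy solution $u^\eps$ of \eqref{micro} satisfies
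\begin{equation}\label{rate}
 \sup_{0\le t\le T}\|u^\eps(t)-u(t)\|_{L^2(\Omega^\eps)}+\big\|\na\big(\Phi(u^\eps)-\Phi(U^\eps)\big)\big\|_{L^2(\Omega_T^\eps)}\le C\eps^\beta.
\end{equation}
Here $U^\eps$, defined in \eqref{U}, is computed from $u$ by solving linear elliptic problems.

{\rm (ii)} Estimate \eqref{rate} holds with $\beta=1$ in each of the following cases:
\begin{itemize}
\item[(a)] the coefficients are separable;
\item[(b)] $d\le2$;
\item[(c)] $A(\cdot,u)$ is continuous on $\R^d$ for $u\in\dom$, and $Y_0$ is empty or of class $C^1$.
\end{itemize}

{\rm (iii)} Unless $\chi_{\na u}$ vanishes identically, $\liminf_{\eps\to0}\eps^{-1}\|u^\eps-u\|_{L^2(\Omega_T^\eps)}>0$.
\end{theorem}

Case (a) covers both geometries and both degeneracies of \cite{JuPt19}. One might expect Theorem \ref{thm1}(i) to hold on all of $\Omega_T$, and $\beta=1$ to hold for all coefficients. Both statements are false, even when $h''A$ is bounded, symmetric, and independent of $u$.

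\begin{theorem}[Counterexamples]\label{thm3}
There are systems satisfying H1--H6, with $Y_0=\emptyset$, $f=0$, and $\Phi(u)=u$, that have the following properties.

{\rm (i)} Let $d=1$ and $n=2$. There are smooth data $u^{0,\eps}$ with values in $\dom$, converging uniformly to a nonconstant $u^0$ with values in $\pa\dom$, such that the entropy solutions starting from $u^{0,\eps}$ converge to the solution of $\pa_tu=\frac34\pa_x^2u$, whereas those starting from $u^0$ solve $\pa_tu=\pa_x^2u$ for every $\eps$. Hence the limit flux is not a function of $(u,\na u)$ at degenerate states.

{\rm (ii)} Let $d=n\ge3$ and $0<\beta<1$. There is a regular solution $u$ such that, for some $c>0$ and all small $\eps$, every entropy solution satisfies $\sup_t\|u^\eps(t)-u(t)\|_{L^2(\Omega)}\ge c\eps^\beta$.
\end{theorem}

The first example also shows that Theorem \ref{thm2} fails in general for smooth solutions that touch $\pa\dom$. We claim no rate for limits that are not regular. For these, even uniqueness is open in general.

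\section{Proof of Theorem \ref{thm1}}\label{sec.1}

The following lemma yields strong convergence for both types of degeneracy.

\begin{lemma}[Compactness]\label{lem.comp}
Let $O$ be bounded and open, let $O_k\subset O$ satisfy $\one_{O_k}\rightharpoonup\theta>0$, and let $v_k:O_k\times(0,T)\to\overline\dom$ satisfy $\one_{O_k}v_k(t)\rightharpoonup\theta v(t)$ weakly in $L^2(O)$ for every $t$. If $\Phi(v_k)$ has an extension $V_k$ that is bounded in $L^\infty(O\times(0,T))\cap L^2(0,T;H^1(O))$, then $V_k\to\Phi(v)$ in $L^2(O\times(0,T))$.
\end{lemma}

\begin{proof}
For every $\kappa>0$ there is $C_\kappa$ such that
\begin{equation}\label{bary}
 |p-\Phi(\bar\pi)|^2\le\kappa+C_\kappa\int_{\overline\dom}|\Phi-p|^2d\pi
\end{equation}
for all $p$ in a given bounded set and all probability measures $\pi$ on $\overline\dom$, where $\bar\pi$ is the barycenter. Otherwise, weak compactness gives $p$ and a measure $\pi$ supported in $\Phi^{-1}(p)$ with $\Phi(\bar\pi)\ne p$, which contradicts the convexity of this set.

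Let $\varrho_\delta$ be a standard mollifier and $O^\delta=\{x\in O:\dist(x,\pa O)>\delta\}$. For $x\in O^\delta$, let $\pi$ be the distribution of $v_k(\cdot,t)$ under the probability density proportional to $\varrho_\delta(x-\cdot)\one_{O_k}$. As $k\to\infty$, the normalizing constant tends to $\theta$ uniformly in $x$, and $\bar\pi\to(\varrho_\delta*v)(x,t)$ pointwise. We apply \eqref{bary} with $p=V_k(x,t)$, integrate, and use
$$
 \int_{O^\delta}\int_O\varrho_\delta(x-x')|V_k(x')-V_k(x)|^2dx'dx\le\delta^2\|\na V_k\|^2_{L^2(O)}.
$$
This gives
$$
 \limsup_{k\to\infty}\|V_k-\Phi(\varrho_\delta*v)\|^2_{L^2(O^\delta\times(0,T))}\le C\kappa+CC_\kappa\delta^2.
$$
The claim follows by letting $\delta\to0$ and then $\kappa\to0$, since $V_k$ is uniformly bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We use the extension operator $E$ and the unfolding operator $\T^\eps$ of Appendix \ref{app.tools}.

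{\em Step 1: convergence.} By \eqref{ei}, $\na\Phi(u^\eps)$ and $J^\eps$ are bounded in $L^2(\Omega^\eps_T)$. By \eqref{weak}, the functions $t\mapsto\int_{\Omega^\eps}u^\eps\cdot\varphi\,dx$ are equicontinuous for $\varphi\in C^1(\overline\Omega)$. Hence, along a subsequence, $\one_{\Omega^\eps}u^\eps(t)\rightharpoonup\theta u(t)$ for every $t$. The limit takes values in the convex set $\overline\dom$, and $u(0)=u^0$. Lemma \ref{lem.comp} shows that $V^\eps=E\Phi(u^\eps)\to\Phi(u)$ in $L^2(\Omega_T)$, and thus in every $L^p$ with $p<\infty$. If $\Phi$ is injective, its inverse is uniformly continuous, and $u^\eps$ converges strongly too.

Along a further subsequence, $\T^\eps V^\eps\to\Phi(u)$ strongly and
$$
 \T^\eps\na V^\eps\rightharpoonup Z:=\na\Phi(u)+\na_yV_1\quad\text{weakly in }L^2(\Omega_T\times Y),
$$
where $V_1\in L^2(\Omega_T;H^1_{\rm per}(Y))$. Since $B$ and $f$ are continuous functions of $\Phi$, we have $\T^\eps J^\eps\rightharpoonup J_0:=B(y,u)Z$ in $L^2(\Omega_T\times Y_1)$, and $f(u^\eps)$ converges strongly. Test functions $\varphi(x,t)$ in \eqref{weak} give \eqref{macro} with $J=\theta^{-1}\int_{Y_1}J_0dy$. Test functions $\eps\varphi(x,t)\phi(x/\eps)$ give, for a.e.\ $(x,t)$,
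\begin{equation}\label{divfree}
 \int_{Y_1}J_0:\na_y\phi\,dy=0\quad\text{for all }\phi\in H^1_{\rm per}(Y_1;\R^n).
\end{equation}
By the convexity of $h$ and Ioffe's theorem, we may pass to the limit in \eqref{ei}:
\begin{equation}\label{ei0}
 e^{-\lambda t}\int_\Omega h(u(t))dx+\int_0^te^{-\lambda s}\int_\Omega\frac1\theta\int_{Y_1}D(y,u,Z)dydxds\le\int_\Omega h(u^0)dx.
\end{equation}

{\em Step 2: nondegenerate states.} Let $u(x,t)\in\dom$. By \eqref{ei0}, $D(y,u,Z)$ is finite a.e., so $Z$ lies in the range of $\Phi'(u)$. Applying a left inverse of $\Phi'(u)$ to $V_1$, we obtain $u_1\in H^1_{\rm per}(Y_1;\R^n)$ with $Z=\Phi'(u)(\na u+\na_yu_1)$. Then \eqref{divfree} is the cell problem \eqref{cell}, and hence
\begin{equation}\label{Z}
 Z=\Phi'(u)(\na u+\na_y\chi_{\na u})\quad\text{in }Y_1.
\end{equation}
This proves (i).

{\em Step 3: separable coefficients.} At a.e.\ $(x,t)$, degenerate or not,
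$$
 J_0=\big(\widehat a(u)\na\Phi(u)+\na_y(\widehat a(u)V_1)\big)P(y)^\top.
$$
By \eqref{divfree}, each component of $\widehat a(u)V_1$ solves the scalar cell problem for $P$. Therefore $J=\widehat a(u)\na\Phi(u)P_\ho^\top$. On $\{u\in\dom\}$, we test \eqref{cell} with $h''(u)\chi_{\na u}$ and find that the cell average of $D(y,u,Z)$ equals
$$
 \na u:h''(u)A_\ho(u)\na u+\lambda h(u)-f(u)\cdot h'(u).
$$
On $\{u\in\pa\dom\}$, it is at least $c_Y\alpha|\na\Phi(u)|^2$ by \eqref{cY}. Inequality \eqref{cY} also gives H2 for $A_\ho$ with the constant $c_Y\alpha$. So \eqref{ei0} implies the macroscopic entropy inequality.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec.2}

In this section, H1--H6 hold, $\eps$ is small, and $\|\cdot\|$ is the norm of $L^2(\Omega^\eps)$. Constants are independent of $\eps$.

\subsection*{The elliptic projection}

Let $m(x,y)$ be a linear map of $\R^{k\times d}$, for some $k$, such that $x\mapsto m(x,\cdot)\in L^\infty_{\rm per}(Y)$ is Lipschitz on $\overline\Omega$ and $z:mz\ge\alpha_0|z|^2$ with $\alpha_0>0$. Set $m^\eps(x)=m(x,x/\eps)$. The tensor $m_\ho(x)$ is Lipschitz and, by \eqref{cY}, coercive. For $\omega\in H^2(\Omega;\R^k)$, we define $W=\Pi_m\omega\in H^1(\Omega^\eps;\R^k)$ by $\int_{\Omega^\eps}(W-\omega)dx=0$ and
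\begin{equation}\label{proj}
 \int_{\Omega^\eps}m^\eps\na W:\na\varphi\,dx=\theta\int_\Omega m_\ho\na\omega:\na E\varphi\,dx\quad\text{for all }\varphi\in H^1(\Omega^\eps;\R^k).
\end{equation}

We extend $m$ and $\omega$ to a neighborhood of $\overline\Omega$, preserving their regularity. Let $\chi(x,\cdot)$ solve the cell problem for $m(x,\cdot)$ and $\xi=\na\omega(x)$, extended into $Y_0$. For $F(x,y)$ periodic in $y$, we use the Steklov average
$$
 [F](x)=\int_YF(x-\eps y',x/\eps)dy'.
$$
It satisfies $\na[F]=[\na_xF]+\eps^{-1}[\na_yF]$. By Jensen's inequality and the substitution $x'=x-\eps y'$,
\begin{equation}\label{stek}
 \|[F]\|_{L^p(O)}\le\|F\|_{L^p(O'\times Y)},\quad\text{where }O'=\{x:\dist(x,O)\le\sqrt d\,\eps\}.
\end{equation}
Set $\omega^\eps=\omega+\eps[\chi]$ and $\Sigma_j=\{x\in\Omega:\dist(x,\pa\Omega)<j\sqrt d\,\eps\}$.

\begin{lemma}[Two-scale expansion]\label{lem.exp}
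There is $R=R_1+R_2$, with $R_2=0$ outside $\Sigma_2$, such that
\begin{equation}\label{cons}
 \int_{\Omega^\eps}m^\eps\na\omega^\eps:\na\varphi\,dx=\int_\Omega(\theta m_\ho\na\omega+R):\na\varphi\,dx\quad\text{for }\varphi\in H^1(\Omega;\R^k),
\end{equation}
and
\begin{align*}
 \eps^{-1}\|R_1\|_{L^2(\Omega)}+\|[\chi]\|_{L^2(\Omega)}+\|\na\omega^\eps\|_{L^2(\Omega)}&\le C\|\omega\|_{H^2},\\
 \|R_2\|_{L^2(\Omega)}+\|\na\omega^\eps\|_{L^2(\Sigma_3)}&\le C\eps^{1/2}\|\omega\|_{H^2}.
\end{align*}
If $\omega\in W^{2,\infty}(\Omega)$, then for all $x_0\in\overline\Omega$,
\begin{equation}\label{local}
 \int_{\Omega\cap B_\eps(x_0)}\big(\eps^{-2}|R_1|^2+|R_2|^2+|\na\omega^\eps|^2\big)dx\le C\eps^d\|\omega\|^2_{W^{2,\infty}}.
\end{equation}
\end{lemma}

\begin{proof}
The field $q=\one_{Y_1}m(\na\omega+\na_y\chi)-\theta m_\ho\na\omega$ has zero mean and zero divergence in $y$. Solve $\Delta_y\phi=q$ on the torus and put $\sigma_{ijl}=\pa_{y_l}\phi_{ij}-\pa_{y_j}\phi_{il}$. Then $q_{ij}=\sum_l\pa_{y_l}\sigma_{ijl}$ and $\sigma_{ijl}=-\sigma_{ilj}$. Let
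\begin{align*}
 G_0&=|\na\omega|+|\chi|+|\na_y\chi|+|\sigma|+|\na_y\sigma|,\\
 G_1&=G_0+|\na_x\chi|+|\na_x\sigma|.
\end{align*}
The energy estimate for the cell problem and the Lipschitz continuity of $m$ give
\begin{equation}\label{G}
 \|G_0(x,\cdot)\|_{L^2(Y)}\le C|\na\omega(x)|,\qquad\|G_1(x,\cdot)\|_{L^2(Y)}\le C\big(|\na\omega(x)|+|\na^2\omega(x)|\big).
\end{equation}
We have $\na\omega^\eps=\na\omega+[\na_y\chi]+\eps[\na_x\chi]$ and $|m^\eps[F]-[mF]|\le C\eps[|F|]$. Therefore
$$
 \one_{Y_1}(x/\eps)m^\eps\na\omega^\eps=\theta m_\ho\na\omega+[q]+R',\qquad|R'|\le C|\na\omega-[\na\omega]|+C\eps[G_1].
$$
Choose a smooth $0\le\eta\le1$ with $\eta=0$ in $\Sigma_1$, $\eta=1$ outside $\Sigma_2$, and $|\na\eta|\le C/\eps$. Then
$$
 [q_{ij}]=\eps\sum_l\pa_l\big(\eta[\sigma_{ijl}]\big)+\eps\sum_l\pa_l\big((1-\eta)[\sigma_{ijl}]\big)-\eps\sum_l[\pa_{x_l}\sigma_{ijl}].
$$
By antisymmetry, the first term is orthogonal to all gradients. Let $R_1$ be the sum of the third term and $R'$. Let $R_2$ be the sum of the second term and $(\one_{\Omega^\eps}-\one_{Y_1}(x/\eps))m^\eps\na\omega^\eps$. Then \eqref{cons} holds, $R_2$ vanishes outside $\Sigma_2$, and
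$$
 |R_2|+|\na\omega^\eps|\le C\big(|\na\omega|+[G_0]+\eps[G_1]\big).
$$
All estimates now follow from \eqref{stek}, \eqref{G}, the layer inequality \eqref{layer} for $\na\omega$, and the bound $\|\na\omega-[\na\omega]\|_{L^p}\le C\eps\|\omega\|_{W^{2,p}}$ with $p=2,\infty$.
\end{proof}

\begin{lemma}[Projection error]\label{lem.proj}
Let $W=\Pi_m\omega$ and $b=W-\omega^\eps$. Then
$$
 \|\na b\|\le C\eps^{1/2}\|\omega\|_{H^2},\qquad\|W-\omega\|\le C\eps\|\omega\|_{H^2}.
$$
The constant depends on $m$ only through $\alpha_0$ and its Lipschitz norm.
\end{lemma}

\begin{proof}
Subtracting \eqref{cons} from \eqref{proj}, we get
\begin{equation}\label{b}
 \int_{\Omega^\eps}m^\eps\na b:\na\varphi\,dx=-\int_\Omega R:\na E\varphi\,dx.
\end{equation}
The choice $\varphi=b$ proves the first estimate. Let $\bar b$ be the mean of $b$ over $\Omega^\eps$, so that $|\bar b|\le C\eps\|\omega\|_{H^2}$, and set $F=\one_{\Omega^\eps}(b-\bar b)$. Let $\omega_*$ be the solution with zero mean of
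$$
 \theta\int_\Omega m_\ho^\top\na\omega_*:\na\varphi\,dx=\int_\Omega F\cdot\varphi\,dx\quad\text{for all }\varphi\in H^1(\Omega;\R^k).
$$
Since $\pa\Omega\in C^{1,1}$, we have $\|\omega_*\|_{H^2}\le C\|F\|$. Apply Lemma \ref{lem.exp} to $m^\top$ and $\omega_*$, noting that $(m^\top)_\ho=m_\ho^\top$, and call the resulting functions $\omega_*^\eps$ and $R_*$. By \eqref{cons} and \eqref{b},
\begin{align*}
 \|F\|^2&=\theta\int_\Omega m_\ho^\top\na\omega_*:\na Eb\,dx
 =-\int_\Omega R:\na E\omega_*^\eps\,dx-\int_\Omega R_*:\na Eb\,dx\\
 &\le C\big(\|R_1\|_{L^2(\Omega)}\|\na\omega_*^\eps\|+\|R_2\|_{L^2(\Omega)}\|\na\omega_*^\eps\|_{L^2(\Sigma_3)}+\|R_*\|_{L^2(\Omega)}\|\na b\|\big)\\
 &\le C\eps\|\omega\|_{H^2}\|F\|.
\end{align*}
As $W-\omega=b+\eps[\chi]$, the second estimate follows.
\end{proof}

We apply the projection to the entropy variable of the regular solution $u$. The mobility $M(y,u)=A(y,u)h''(u)^{-1}$ is coercive, uniformly on compact subsets of $\dom$. For each $t$, we set from now on
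$$
 m(x,y)=M(y,u(x,t)),\qquad\omega=h'(u),\qquad W=\Pi_m\omega,\qquad\zeta=W-\omega.
$$
Then $m_\ho\na\omega=A_\ho(u)\na u$. By \eqref{macro}, equation \eqref{proj} becomes
\begin{equation}\label{W}
 \int_{\Omega^\eps}m^\eps\na W:\na\varphi\,dx=\theta\int_\Omega g\cdot E\varphi\,dx,\qquad g=f(u)-\pa_tu\in L^\infty(0,T;W^{1,\infty}(\Omega)).
\end{equation}
By \eqref{ext}, the right-hand side is bounded by $C\|\varphi\|_{L^1(\Omega^\eps)}$.

\begin{lemma}[Time derivative]\label{lem.time}
It holds that $\sup_t\|\zeta(t)\|+\|\pa_t\zeta\|_{L^2(\Omega_T^\eps)}\le C\eps$.
\end{lemma}

\begin{proof}
Lemma \ref{lem.proj} bounds the first term. Let a tilde denote evaluation at time $t+\tau$, and let $L(p,\tilde p)=(p,c(\tilde p-p)/\tau)$ on $\R^{2n}$. The cell problem and the projection commute with constant linear changes of the unknown. Hence $L(W,\widetilde W)$ is the projection of $L(\omega,\tilde\omega)$ for the tensor
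$$
 L\begin{pmatrix}m&0\\0&\tilde m\end{pmatrix}L^{-1}=\begin{pmatrix}m&0\\c(\tilde m-m)/\tau&\tilde m\end{pmatrix}.
$$
Since $\pa_tu\in L^\infty(0,T;W^{1,\infty})$, this tensor is Lipschitz in $x$ and, for a small fixed $c>0$, coercive, uniformly in $t$ and $\tau$. Lemma \ref{lem.proj} yields
$$
 \|\tilde\zeta-\zeta\|\le C\eps\big(\tau\|\omega\|_{H^2}+\|\tilde\omega-\omega\|_{H^2}\big).
$$
The claim follows because $\omega\in H^1(0,T;H^2(\Omega))$.
\end{proof}

\subsection*{The nonlinear error}

The nonlinearity will enter the final estimate only through
$$
 \mu_\eps=\eps+\operatorname*{ess\,sup}_{0<t<T}\big\|\min\{|\zeta|,1\}\na W\big\|.
$$
To bound it, we need two decay estimates. For $x_0\in\overline\Omega$, let $O_r=\Omega^\eps\cap B_r(x_0)$, and let $X_r$ be the space of functions in $H^1(\Omega^\eps;\R^n)$ that vanish outside $B_r(x_0)$.

\begin{lemma}[Decay]\label{lem.decay}
The following statements hold uniformly in $x_0$ and $t$.

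{\rm (i)} There are $\vartheta,r_0\in(0,1)$ such that, if $\eps/r_0\le r\le r_0$ and $\int_{\Omega^\eps}m^\eps\na v:\na\varphi\,dx=0$ for all $\varphi\in X_r$, then
$$
 \int_{O_{\vartheta r}}|\na v|^2dx\le\vartheta^{d-1/2}\int_{O_r}|\na v|^2dx.
$$

{\rm (ii)} Let $d\ge2$ and let (a), (b), or (c) hold. There are $\gamma,c_0\in(0,1)$ such that, if $x_0\in\Omega^\eps$, $\rho\le r\le c_0\eps$, and $\int_{\Omega^\eps}m(x_0,x/\eps)\na v:\na\varphi\,dx=0$ for all $\varphi\in X_r$, then
$$
 \int_{O_\rho}|\na v|^2dx\le C(\rho/r)^{d-2+2\gamma}\int_{O_r}|\na v|^2dx.
$$
\end{lemma}

\begin{proof}
(i) Fix $\vartheta\le1/8$ and suppose that no $r_0$ works. We obtain counterexamples $v_k$ with $r_k\to0$, $\eps_k/r_k\to0$, and, along a subsequence, $u(x_k,t_k)\to p\in\dom$. Rescale $B_{r_k}(x_k)$ to $B_1$ and normalize $\int_{O_1}|\na v_k|^2dx=1$. The period tends to zero, and the rescaled copies of $\Omega$ converge locally to a set $H$ with $0\in\overline H$, which is $\R^d$ or a half-space.

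We extend $v_k$ into the holes by $E$ and across the outer boundary by reflection, and we subtract a constant. Then $v_k$ is bounded in $H^1(B_{1/2})$, and a subsequence converges to some $v$ weakly in $H^1$ and strongly in $L^2$. The fluxes, extended by zero, converge weakly in $L^2(B_{1/2})$. Their limit vanishes outside $H$. In $H$ it equals $\theta M_\ho(p)\na v$, by the local argument that led to \eqref{divfree}. Thus $v$ solves a system with constant coefficients in $H\cap B_{1/2}$, with the conormal condition on $\pa H$. It follows that $|\na v|\le C$ in $H\cap B_{1/4}$. By Caccioppoli's inequality,
$$
 \vartheta^{d-1/2}\le\limsup_{k\to\infty}\int_{O_\vartheta}|\na v_k|^2dx\le\frac C{\vartheta^2}\int_{H\cap B_{2\vartheta}}|v-v(0)|^2dx\le C\vartheta^d,
$$
with $C$ independent of $\vartheta$. This is a contradiction for small $\vartheta$.

(ii) The holes have distance at least $c\eps$ from each other and from $\pa\Omega$. So the domains $\eps^{-1}\Omega^\eps$ are uniformly Lipschitz, and uniformly $C^1$ in case (c). In case (a), the matrix $a(u)h''(u)^{-1}$ is invertible, so that each component of $v$ solves the scalar equation $\diver(P(x/\eps)\na v_i)=0$ with the conormal condition. In all three cases, the claim is therefore the classical estimate \eqref{dg}, rescaled.
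\end{proof}

\begin{lemma}[Nonlinear error]\label{lem.mu}
There is $\beta\in(0,1]$ with $\mu_\eps\le C\eps^\beta$. In cases (a)--(c), $\beta=1$.
\end{lemma}

\begin{proof}
By Meyers' estimate for the cell problem and \eqref{stek}, $[\na_y\chi]$ is bounded in $L^p(\Omega)$ for some $p>2$. Moreover,
$$
 \na W=\na\omega+[\na_y\chi]+\big(\eps[\na_x\chi]+\na b\big),
$$
and the last bracket is $O(\eps^{1/2})$ in $L^2$. With $1/q=1/2-1/p$, H\"older's inequality gives
$$
 \big\|\min\{|\zeta|,1\}\na W\big\|\le C\eps^{1/2}+C\|\zeta\|^{2/q}\le C\eps^\beta,\qquad\beta=\min\{1/2,1-2/p\}.
$$
We now improve this bound in cases (a)--(c).

{\em Step 1: scales larger than $\eps$.} Let $\eps/r_0\le r\le r_0$, and let $b_1\in X_r$ solve \eqref{b} for all $\varphi\in X_r$. The set $\Sigma_2\cap B_{Cr}(x_0)$ is covered by $O((r/\eps)^{d-1})$ balls of radius $\eps$. Thus, by \eqref{local} and the locality of $E$,
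$$
 \|\na b_1\|^2\le C\int_{\Omega\cap B_{Cr}(x_0)}|R|^2dx\le C(\eps^2r^d+\eps r^{d-1})\le C\eps r^{d-1}.
$$
Lemma \ref{lem.decay}(i), applied to $b-b_1$, shows that $k(r)=(\eps r^{d-1})^{-1/2}\|\na b\|_{L^2(O_r)}$ satisfies $k(\vartheta r)\le\vartheta^{1/4}k(r)+C$. Lemma \ref{lem.proj} gives $k(r_0)\le C$. By iteration, $k(r)\le C$ down to radii of order $\eps$. Together with \eqref{local}, this proves
\begin{equation}\label{lip}
 \int_{O_\eps}|\na W|^2dx\le C\eps^d.
\end{equation}

{\em Step 2: scales smaller than $\eps$.} We claim that, for some $c_1\in(0,1)$ and all $x_0\in\Omega^\eps$,
\begin{equation}\label{osc}
 \operatorname{osc}_{O_{c_1\eps}}W\le C\eps.
\end{equation}
For $d=1$, this follows from \eqref{lip}. Let $d\ge2$ and $r\le c_0\eps$. Write $W=v+W_1$, where $W_1\in X_r$ and $v$ is as in Lemma \ref{lem.decay}(ii). We test \eqref{W} with $W_1$ and use $|m^\eps-m(x_0,x/\eps)|\le Cr$ in $O_r$ and Poincar\'e's inequality in $X_r$. With $e(r)=\int_{O_r}|\na W|^2dx$, this gives $\|\na W_1\|^2\le Cr^2e(r)+Cr^{d+2}$. Hence
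$$
 e(\rho)\le C\big((\rho/r)^{d-2+2\gamma}+r^2\big)e(r)+Cr^{d+2}\quad\text{for }\rho\le r\le c_0\eps.
$$
The iteration lemma of Appendix \ref{app.tools} and \eqref{lip} yield $e(\rho)\le C\eps^{2-\gamma}\rho^{d-2+\gamma}$. By Morrey's Dirichlet growth theorem in Lipschitz domains, the $C^{0,\gamma/2}$ seminorm of $W$ on $O_{c_1\eps}$ is at most $C\eps^{1-\gamma/2}$. This is \eqref{osc}.

{\em Step 3: summation.} Since $\omega$ is Lipschitz, \eqref{osc} also holds for $\zeta$. Cover $\Omega^\eps$ by $O(\eps^{-d})$ sets $O^j$ of the form $O_{c_1\eps}$, with centers in $\Omega^\eps$ and bounded overlap. Each has measure at least $c\eps^d$. By \eqref{lip}, \eqref{osc}, and Lemma \ref{lem.time},
$$
 \int_{\Omega^\eps}|\zeta|^2|\na W|^2dx\le C\eps^d\sum_j\sup_{O^j}|\zeta|^2\le C\eps^d\sum_j\bigg(\eps^2+\eps^{-d}\int_{O^j}|\zeta|^2dx\bigg)\le C\eps^2.\qedhere
$$
\end{proof}

\subsection*{The relative entropy estimate}

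For a number $\kappa\in(0,1]$, to be fixed below, we define
\begin{equation}\label{U}
 \widehat\zeta=\zeta\min\{1,\kappa/|\zeta|\},\qquad U=U^\eps=(h')^{-1}(\omega+\widehat\zeta).
\end{equation}
The values of $u$ and $U$ lie in a compact set $K\subset\dom$ that does not depend on $\eps$ or $\kappa$. Constants depending on $\kappa$ are written $C_\kappa$. The residual of $U$ is
$$
 \langle\mathcal R,\psi\rangle=\int_{\Omega^\eps}\big((\pa_tU-f(U))\cdot\psi+A(x/\eps,U)\na U:\na\psi\big)dx.
$$

\begin{lemma}[Approximate solution]\label{lem.U}
It holds that
\begin{equation}\label{U1}
 \sup_t\|U-u\|+\|\pa_t(U-u)\|_{L^2(\Omega_T^\eps)}\le C\eps,\qquad\|\mathcal R\|_{L^2(0,T;H^1(\Omega^\eps)')}\le C_\kappa\mu_\eps.
\end{equation}
Furthermore, for a.e.\ $t$ and all $\varphi\in H^1(\Omega^\eps)$ with $0\le\varphi\le1$,
\begin{equation}\label{mult}
 \|\varphi\na U\|^2\le C\|\varphi\|^2+C\kappa^2\|\na\varphi\|^2+C_\kappa\mu_\eps^2.
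\end{equation}
\end{lemma}

\begin{proof}
The truncation is $1$-Lipschitz, so $|U-u|\le C|\widehat\zeta|$ and $|\pa_t(U-u)|\le C(|\zeta|+|\pa_t\zeta|)$. The first bound thus follows from Lemma \ref{lem.time}. The field $F=\na(\widehat\zeta-\zeta)$ vanishes on $\{|\zeta|\le\kappa\}$, and $|F|\le2|\na\zeta|$. Hence $\|F\|\le C_\kappa\mu_\eps$. Since $\na h'(U)=\na W+F$, equation \eqref{W} gives
\begin{align*}
 \langle\mathcal R,\psi\rangle&=\int_{\Omega^\eps}\big(\pa_t(U-u)-f(U)+f(u)\big)\cdot\psi\,dx+\int_\Omega(\theta-\one_{\Omega^\eps})g\cdot E\psi\,dx\\
 &\quad+\int_{\Omega^\eps}\big((M(x/\eps,U)-m^\eps)\na W+M(x/\eps,U)F\big):\na\psi\,dx.
\end{align*}
The second integral is at most $C\eps\|\psi\|_{H^1(\Omega^\eps)}$ by \eqref{aver}, and the third is at most $C_\kappa\mu_\eps\|\na\psi\|$. This proves \eqref{U1}.

Next, we test \eqref{W} with $\varphi^2\widehat\zeta$. Since $\na\widehat\zeta=\na W-\na\omega+F$ and $|\widehat\zeta|\le\kappa$,
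$$
 \alpha_0\|\varphi\na W\|^2\le C\|\varphi\na W\|\big(\|\varphi\|+\|F\|+\kappa\|\na\varphi\|\big)+C\|\varphi\|^2.
$$
Young's inequality and $|\na U|\le C(|\na W|+|F|)$ give \eqref{mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $v=u^\eps$, $J=J^\eps$, and $w=v-U$. We omit the argument $x/\eps$. Set
$$
 \ell=h(U)+h'(U)\cdot w,\qquad\mathcal H(t)=\int_{\Omega^\eps}(h(v)-\ell)dx.
$$
Since $h$ is convex, $h''>0$ near $K$, and $\dom$ is bounded, we have $h(v)-\ell\ge c|w|^2$. Moreover, $\mathcal H(0)\le C\eps^2$ by \eqref{U1}.

{\em Step 1: the relative entropy inequality.} The function $h'(U)$ belongs to $L^2(0,T;H^1)\cap H^1(0,T;L^2)$. Using it in \eqref{weak}, we find that
$$
 \frac d{dt}\int_{\Omega^\eps}\ell\,dx=\int_{\Omega^\eps}\big(-J:\na h'(U)+f(v)\cdot h'(U)+h''(U)w\cdot\pa_tU\big)dx.
$$
Together with \eqref{ei}, this gives $e^{-\lambda t}\mathcal H(t)\le\mathcal H(0)+\int_0^te^{-\lambda s}I(s)ds$, where
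$$
 I=\int_{\Omega^\eps}\big(-D+\lambda\ell+J:\na h'(U)-f(v)\cdot h'(U)-h''(U)w\cdot\pa_tU\big)dx.
$$
The function $h''(U)w$ need not belong to $H^1$, so we localize it. Choose $\delta\in(0,1]$ such that the closed $2\delta$-neighborhood of $K$ lies in $\dom$, and choose $\eta\in C_c^\infty(B_{2\delta})$ with $\eta=1$ in $B_\delta$. Define
$$
 \psi=\eta(w)\big(h'(v)-h'(U)\big),\qquad\varphi=\min\{|w|,\delta\},\qquad\mathcal N=\{|w|<\delta\}.
$$
Both $\psi$ and $\varphi$ are Lipschitz functions of $(\Phi(v),U)$, so they belong to $L^2(0,T;H^1)$. Everywhere we have $|\psi|\le C|w|$ and $|h''(U)w-\psi|\le C|w|^2$. As $w$ and $\pa_tu$ are bounded, $|w|^2|\pa_tU|\le C(|w|^2+|\pa_t(U-u)|^2)$. By the definition of $\mathcal R$,
\begin{equation}\label{I}
 I\le\int_{\Omega^\eps}G\,dx-\langle\mathcal R,\psi\rangle+C\|w\|^2+C\|\pa_t(U-u)\|^2,
\end{equation}
where
$$
 G=-D+\lambda\ell+J:\na h'(U)-f(v)\cdot h'(U)+A(U)\na U:\na\psi-f(U)\cdot\psi.
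$$

{\em Step 2: pointwise estimates.} Let $\mathcal E=|\na w|^2$ on $\mathcal N$ and $\mathcal E=|\na\Phi(v)|^2+|\na U|^2$ elsewhere. On $\mathcal N$, the definition of $D$ gives
\begin{align*}
 G&=-\big(A(v)\na v-A(U)\na U\big):\big(h''(v)\na v-h''(U)\na U\big)\\
 &\quad+\big(f(v)-f(U)\big)\cdot\big(h'(v)-h'(U)\big)-\lambda(h(v)-\ell).
\end{align*}
The two factors in the first line equal $A(v)\na w$ and $h''(v)\na w$, up to terms bounded by $C|w||\na U|$. By H2, $\na w:h''(v)A(v)\na w\ge c|\na w|^2$ on $\mathcal N$. Outside $\mathcal N$, we use
$$
 D\ge\alpha|\na\Phi(v)|^2,\qquad|J|+|\na\psi|\le C\big(|\na\Phi(v)|+|\na U|\big),\qquad|w|\ge\varphi=\delta.
$$
In both regions, Young's inequality leads to
$$
 G\le-c\,\mathcal E+C\varphi^2|\na U|^2+C|w|^2.
$$
Distinguishing the same two regions, we also find that $|\na\varphi|^2\le\mathcal E$ and
\begin{equation}\label{grad}
 |\na\psi|^2+\big|\na(\Phi(v)-\Phi(U))\big|^2\le C\big(\mathcal E+\varphi^2|\na U|^2\big).
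\end{equation}

{\em Step 3: conclusion of (i) and (ii).} We insert these bounds in \eqref{I}, apply Young's inequality to $\langle\mathcal R,\psi\rangle$, and use \eqref{mult}:
$$
 I\le-\Big(\frac c2-C\kappa^2\Big)\int_{\Omega^\eps}\mathcal E\,dx+C\mathcal H+C\|\mathcal R\|^2_{H^1(\Omega^\eps)'}+C\|\pa_t(U-u)\|^2+C_\kappa\mu_\eps^2.
$$
Here $c$ and $C$ do not depend on $\kappa$. We fix $\kappa$ such that $C\kappa^2\le c/4$. Gronwall's lemma and \eqref{U1} yield
$$
 \sup_t\mathcal H(t)+\int_{\Omega_T^\eps}\mathcal E\,dxdt\le C\mu_\eps^2.
$$
By \eqref{U1}, \eqref{mult}, and \eqref{grad}, the left-hand side of \eqref{rate} is at most $C\mu_\eps$. Lemma \ref{lem.mu} now proves (i) and (ii).

{\em Step 4: the lower bound.} Suppose that $\|u^\eps-u\|_{L^2(\Omega_T^\eps)}=o(\eps)$ along a subsequence. Since $u$ takes values in $K$, we have $|\Phi(u^\eps)-\Phi(u)|\le C|u^\eps-u|$. Hence
$$
 \T^\eps\na\big(\Phi(u^\eps)-\Phi(u)\big)=\eps^{-1}\na_y\T^\eps\big(\Phi(u^\eps)-\Phi(u)\big)\to0
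$$
in the sense of distributions on $\Omega_T\times Y_1$. By \eqref{Z}, a subsequence of the left-hand side converges weakly to $\Phi'(u)\na_y\chi_{\na u}$. Thus $\chi_{\na u}=0$, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec.3}

Let $\dom=(0,1)^n$. Choose $\mu\in C^\infty([0,1])$, positive in $(0,1)$, equal to $s(1-s)$ near the endpoints, and equal to $1$ on $[\frac14,\frac34]$. Define $h_0$ by $h_0''=1/\mu$ and $h_0(\frac12)=h_0'(\frac12)=0$. For a bounded, symmetric, uniformly coercive periodic tensor $S(y)$, we set
$$
 h(u)=1+\sum_{i=1}^nh_0(u_i),\qquad A(y,u)=\operatorname{diag}(\mu(u_i))S(y),\qquad\Phi(u)=u,\qquad f=0.
$$
Then $h$ is bounded and $h''A=S$, so our assumptions hold. The correctors are those of $S$, and $A_\ho(u)=\operatorname{diag}(\mu(u_i))S_\ho$.

\begin{proof}[Proof of (i)]
Let $\Omega=(0,1)$ and
$$
 S(y)=\begin{pmatrix}1&s(y)\\s(y)&1\end{pmatrix},\qquad s=\tfrac12\text{ on }(0,\tfrac12),\quad s=-\tfrac12\text{ on }(\tfrac12,1).
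$$
Then $S_\ho=(\int_0^1S^{-1}dy)^{-1}=\frac34I$. Put $p(x,t)=\frac12+\frac14e^{-\pi^2t}\cos(\pi x)$, which solves the heat equation with the no-flux condition.

For each $\delta\in(0,1)$, the pair $(p(x,3t/4),\delta)$ is a regular macroscopic solution. By Theorem \ref{thm2}, all entropy solutions with the datum $(p(\cdot,0),\delta)$ converge to it, uniformly over the choice of the solution. Let $\delta_\eps\to0$ sufficiently slowly. Then the entropy solutions with the data $u^{0,\eps}=(p(\cdot,0),\delta_\eps)$ converge to $(p(x,3t/4),0)$.

For the datum $u^0=(p(\cdot,0),0)$, conservation of mass and $u_2^\eps\ge0$ imply that $u_2^\eps=0$. The first component then solves $\pa_tu_1^\eps=\pa_x(\mu(u_1^\eps)\pa_xu_1^\eps)$. This scalar problem has only one weak solution, as one sees by testing the difference of two equations with the inverse Neumann Laplacian of the difference of the solutions. Hence $u^\eps=(p,0)$ for every $\eps$.
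\end{proof}

In the second example, the corrector is unbounded. Entropy solutions are bounded and cannot follow it, and this forces additional dissipation.

\begin{proof}[Proof of (ii)]
{\em Step 1: a singular corrector.} We center the cell at the origin and set $\gamma=(d-2)/(2+\beta)$, so that $0<2\gamma<d-2$. With $\Theta=y\otimes y/|y|^2$, define
$$
 G=I-(1+\gamma)\Theta,\qquad F=\Theta+\frac{d-2-\gamma}{d-1}(I-\Theta).
$$
Then $F:G=d-2-2\gamma>0$. Let $S$ be the identity for $|y|>\frac14$, and let
$$
 S(y)z=\frac{F:z}{F:G}F+z-\frac{G:z}{G:G}G\quad\text{for }|y|<\tfrac14.
$$
This tensor is symmetric and positive definite, its eigenvalues in the ball do not depend on $y$, and $SG=F$.

Let $k(y)=\max\{1,(4|y|)^{-1-\gamma}\}$ and $\Psi(y)=k(y)y$. Since $2\gamma<d-2$, we have $\Psi\in H^1(Y)$. In the ball, $\na\Psi=kG$ and $S\na\Psi=kF$. For radial functions $p$ and $q$,
$$
 \diver\big(p\Theta+q(I-\Theta)\big)=\Big(p'+\frac{d-1}{|y|}(p-q)\Big)\frac y{|y|},
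$$
which shows that $\diver(kF)=0$ away from the origin. Moreover, $|y|^{d-1}k\to0$ at the origin, and $kF\nu=\nu$ on $|y|=\frac14$. Thus $\diver(S\na\Psi)=0$ on the torus, that is, $\chi_I=\Psi-y$.

For $\rho<\frac14$, let $L_\rho(v)=|B_\rho|^{-1}\int_{B_\rho}v\cdot y/|y|\,dy$. This functional vanishes on constants, so Poincar\'e's inequality gives
\begin{equation}\label{L1}
 |L_\rho(v)|\le C\rho^{1-d/2}\|\na v\|_{L^2(Y)}.
\end{equation}
For every signed permutation matrix $O$, the symmetry of $S$ implies $\chi_{O\xi O^\top}(Oy)=O\chi_\xi(y)$. The linear form $\xi\mapsto L_\rho(\chi_\xi)$ is therefore invariant under $\xi\mapsto O\xi O^\top$, and so it is a multiple of the trace. For small $\rho$, we obtain
\begin{equation}\label{L2}
 |L_\rho(\chi_\xi)|=\frac{|\operatorname{tr}\xi|}dL_\rho(\chi_I)\ge c|\operatorname{tr}\xi|\rho^{-\gamma}.
\end{equation}

{\em Step 2: the macroscopic solution.} Let $\Omega$ be a ball. The eigenfunctions of $-\diver(S_\ho\na\,\cdot\,)$ with the conormal condition are smooth and span a dense subspace of $H^1(\Omega;\R^d)$. Hence one of them, $\phi$ with eigenvalue $\Lambda$, satisfies $\diver\phi\not\equiv0$. We normalize it such that $|\phi|\le\frac14$. Then $u=\frac12(1,\ldots,1)+e^{-\Lambda t}\phi$ is a regular solution, and $|\diver u|\ge c$ in $\Omega'\times[0,T]$ for some ball $\Omega'\Subset\Omega$. Let $u^\eps$ be an entropy solution with the datum $u(0)$, and set $e_\eps=\sup_t\|u^\eps-u\|$ and $S^\eps=S(x/\eps)$.

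{\em Step 3: a small error forces a small gradient error.} We test \eqref{weak} with $(h_\tau'(u_i^\eps))_i$, where $h_\tau''=1/(\mu+\tau)$ and $h_\tau(\frac12)=h_\tau'(\frac12)=0$, and let $\tau\to0$. Since $\na u_i^\eps=0$ a.e.\ on $\{\mu(u_i^\eps)=0\}$, dominated convergence yields
$$
 \int_\Omega h(u^\eps(T))dx+\int_{\Omega_T}\na u^\eps:S^\eps\na u^\eps dxdt=\int_\Omega h(u(0))dx.
$$
The same identity holds for $u$ and $S_\ho$. By convexity, $\int_\Omega h(u^\eps(T))dx\ge\int_\Omega h(u(T))dx-Ce_\eps$. With $g=-\diver(S_\ho\na u)$, we infer that
$$
 \int_{\Omega_T}\na u^\eps:S^\eps\na u^\eps dxdt\le\int_{\Omega_T}g\cdot u\,dxdt+Ce_\eps.
$$
Let $W=\Pi_Su$. By \eqref{proj}, the symmetry of $S$, and Lemma \ref{lem.proj},
\begin{align*}
 \int_{\Omega_T}\na(u^\eps-W):S^\eps\na(u^\eps-W)dxdt
 &=\int_{\Omega_T}\big(\na u^\eps:S^\eps\na u^\eps-g\cdot(2u^\eps-W)\big)dxdt\\
 &\le C(e_\eps+\eps).
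\end{align*}
For each cell $Q\subset\Omega'$ with center $x_Q$, let $\xi_Q=\na u(x_Q,t)$. By Lemma \ref{lem.proj} and the smoothness of $u$, the gradient $\na W$ differs on these cells from $\na u+\na_y\chi_{\xi_Q}(x/\eps)$ by a function that is $O(\eps^{1/2})$ in $L^2$. Consequently, the functions $v_Q(y)=(u^\eps-u)(x_Q+\eps y,t)-\eps\chi_{\xi_Q}(y)$ satisfy
\begin{equation}\label{upper}
 \eps^{d-2}\int_0^T\sum_Q\|\na_yv_Q\|^2_{L^2(Y)}dt\le C(e_\eps+\eps).
\end{equation}

{\em Step 4: the gradient error is large.} Since $|u^\eps-u|\le\sqrt d$, inequality \eqref{L2} gives $|L_\rho(v_Q)|\ge c\eps\rho^{-\gamma}-\sqrt d\ge1$ for $\rho=c_2\eps^{1/\gamma}$ with a small fixed $c_2>0$. By \eqref{L1}, $\|\na_yv_Q\|^2_{L^2(Y)}\ge c\eps^{(d-2)/\gamma}=c\eps^{2+\beta}$. There are at least $c\eps^{-d}$ cells, so \eqref{upper} implies $c\eps^\beta\le e_\eps+\eps$. As $\beta<1$, this proves the claim.
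\end{proof}

\begin{appendix}

\section{Extension, unfolding, and elliptic estimates}\label{app.tools}

{\em Extension.} In each perforated cell $Q$, apply Stein's extension operator \cite{Ste70} to $v$ minus its mean and add the mean back, as in \cite{CiSJ79}. This defines a linear operator $E$ with $Ev=v$ in $\Omega^\eps$ that preserves constants and satisfies, for $1\le p\le\infty$,
\begin{equation}\label{ext}
 \|Ev\|_{L^p(Q)}\le C\|v\|_{L^p(Q\cap\Omega^\eps)},\qquad\|\na Ev\|_{L^p(Q)}\le C\|\na v\|_{L^p(Q\cap\Omega^\eps)}.
\end{equation}
Extending $\xi y+\varphi(y)$ into $Y_0$ and using Jensen's inequality, one obtains $c_Y>0$ such that
\begin{equation}\label{cY}
 \frac1\theta\int_{Y_1}|\xi+\na_y\varphi|^2dy\ge c_Y|\xi|^2\quad\text{for all }\varphi\in H^1_{\rm per}(Y_1).
\end{equation}
For $1\le p<\infty$ and small $r$, the trace inequality gives
\begin{equation}\label{layer}
 \int_{\{\dist(x,\pa\Omega)<r\}}|\varphi|^pdx\le Cr\|\varphi\|^p_{W^{1,p}(\R^d)}.
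\end{equation}
Combining this with Poincar\'e's inequality in each cell, we get
\begin{equation}\label{aver}
 \bigg|\int_\Omega(\theta-\one_{\Omega^\eps})\varphi\,dx\bigg|\le C\eps\|\varphi\|_{W^{1,1}(\Omega)}.
\end{equation}

{\em Unfolding} \cite{All92,CDG08}. Set $\T^\eps V(x,t,y)=V(\eps\lfloor x/\eps\rfloor+\eps y,t)$ if $x$ lies in a cell whose closure is contained in $\Omega$, and $\T^\eps V=0$ otherwise. Let $V^\eps$ be bounded in $L^2(0,T;H^1(\Omega))$ and converge to $V$ in $L^2(\Omega_T)$. Then $\T^\eps V^\eps\to V$ in $L^2(\Omega_T\times Y)$ and, along a subsequence, $\T^\eps\na V^\eps\rightharpoonup\na V+\na_yV_1$ for some $V_1\in L^2(\Omega_T;H^1_{\rm per}(Y))$.

{\em Ioffe's theorem} \cite{Iof77}. Let $F(x,p,Z)\in[0,\infty]$ be measurable, lower semicontinuous in $(p,Z)$, and convex in $Z$. If $p_k\to p$ strongly and $Z_k\rightharpoonup Z$ weakly in $L^1$, then $\int F(x,p,Z)\le\liminf\int F(x,p_k,Z_k)$.

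{\em Elliptic estimates} \cite{Gia83,Gro89}. Consider a system in divergence form with bounded coercive coefficients in a Lipschitz domain $O$, with the conormal condition. Meyers' estimate states that gradients of weak solutions with bounded data belong to $L^p$ for some $p>2$, with the corresponding bound. Solutions of the homogeneous problem in $O\cap B_r$, with $r$ small, satisfy
\begin{equation}\label{dg}
 \int_{O\cap B_\rho}|\na v|^2dx\le C(\rho/r)^{d-2+2\gamma}\int_{O\cap B_r}|\na v|^2dx,\qquad\rho\le r,
\end{equation}
for some $\gamma\in(0,1)$ in three situations: for scalar equations (De Giorgi--Nash), for $d=2$ (hole filling), and for uniformly continuous coefficients in $C^1$ domains (Campanato). In the first two, the boundary case reduces to the interior one by flattening and reflection. The constants depend only on the ellipticity, the boundary charts, and, in the third situation, the modulus of continuity.

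The iteration lemma \cite[Chap.~III, Lemma 2.1]{Gia83} reads as follows. Let $e\ge0$ be nondecreasing, $0<s<s'$, and $e(\rho)\le C_0((\rho/r)^{s'}+\delta)e(r)+C_1r^s$ for $\rho\le r\le r_1$. If $\delta$ is small in terms of $C_0$, $s$, $s'$, then $e(\rho)\le C\rho^s(r_1^{-s}e(r_1)+C_1)$.

\section{Existence of entropy solutions}\label{app.exist}

\begin{lemma}[Existence]
Under H1--H5, problem \eqref{micro} has an entropy solution for all $\eps>0$ and $T>0$.
\end{lemma}

\begin{proof}
We use a Galerkin version of the boundedness-by-entropy method \cite{BDPS10,Jue15}. Let $\mathcal X_k\subset C^1(\overline{\Omega^\eps};\R^n)$ be increasing finite-dimensional spaces with dense union. For fixed $p\in\dom$, the function $(1-\delta)u^0+\delta p$ takes values in a compact subset of $\dom$. Approximating these functions and using the convexity of $h$, we find $w_k^0\in\mathcal X_k$ such that $v_k^0=(h')^{-1}(w_k^0)\to u^0$ in $L^2$ and $\limsup\int h(v_k^0)\le\int h(u^0)$. Choose $\tau_k>0$ with $\tau_k(1+\|w_k^0\|^2)\to0$.

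We seek $w_k(t)\in\mathcal X_k$ with $w_k(0)=w_k^0$ such that $v_k=(h')^{-1}(w_k)$ satisfies
$$
 \int_{\Omega^\eps}\big(\pa_t(v_k+\tau_kw_k)\cdot\varphi+A(x/\eps,v_k)\na v_k:\na\varphi-f(v_k)\cdot\varphi\big)dx=0\quad\text{for }\varphi\in\mathcal X_k.
$$
This is an ordinary differential equation with a continuous, positive definite mass matrix, so it has a local solution. The choice $\varphi=w_k$ gives \eqref{ei} for $v_k$, with $h(v_k)$ replaced by $h(v_k)+\frac12\tau_k|w_k|^2$ at times $0$ and $t$. Hence the solution is global, $\na\Phi(v_k)$ is bounded in $L^2$, and $\tau_kw_k\to0$ in $L^\infty(0,T;L^2)$.

For $\varphi\in\bigcup_j\mathcal X_j$, the functions $t\mapsto\int(v_k+\tau_kw_k)\cdot\varphi\,dx$ are equicontinuous. So a subsequence satisfies $v_k(t)\rightharpoonup v(t)$ for every $t$. Lemma \ref{lem.comp} with $O_k=O=\Omega^\eps$ gives $\Phi(v_k)\to\Phi(v)$ strongly. We can now pass to the limit in the equation and, by Ioffe's theorem, in \eqref{ei}.
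\end{proof}

\section{Examples}\label{app.ex}

In both examples, $\dom=\{u\in\R^n:u_1,\ldots,u_{n+1}>0\}$ with $u_{n+1}=1-\sum_{i=1}^nu_i$. The entropy is $h(u)=\sum_{i=1}^{n+1}u_i\log u_i$ plus a constant, and $f=0$. The matrix $P$ is symmetric, bounded, and uniformly positive definite.

The ion-transport model of \cite{BDPS10,JuPt19,ZaJu17} has $a_{ij}(u)=D_i(\delta_{ij}u_{n+1}+u_i)$ with $D_i>0$. We take $\Phi(u)=\sqrt{u_{n+1}}\,(u_1,\ldots,u_n,1)$. Its level sets are single points and the face $\{u_{n+1}=0\}$, so they are convex. For $z\in\R^n$ and $z_{n+1}=-\sum_{i=1}^nz_i$,
\begin{align*}
 z^\top h''az&=\sum_{i=1}^nD_iu_iu_{n+1}\Big(\frac{z_i}{u_i}-\frac{z_{n+1}}{u_{n+1}}\Big)^2\\
 &\ge\min_iD_i\bigg(u_{n+1}\sum_{i=1}^n\frac{z_i^2}{u_i}+\frac{z_{n+1}^2}{u_{n+1}}\bigg)\ge c|\Phi'(u)z|^2,
\end{align*}
which gives H2. The $i$th flux is $D_iP(\Phi_{n+1}\na\Phi_i-3\Phi_i\na\Phi_{n+1})$, which gives H3. Theorems \ref{thm1}(ii) and \ref{thm2}(ii) therefore apply.

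The ternary Maxwell--Stefan system \cite{Jue15} has $n=2$ and
$$
 a(u)=\frac1\Delta\begin{pmatrix}d_2+(d_0-d_2)u_1&(d_0-d_1)u_1\\(d_0-d_2)u_2&d_1+(d_0-d_1)u_2\end{pmatrix},\qquad\Delta=d_1d_2u_3+d_0(d_1u_1+d_2u_2),
$$
with $d_0,d_1,d_2>0$. A computation gives
$$
 z^\top h''az=\frac1\Delta\bigg(\frac{d_2z_1^2}{u_1}+\frac{d_1z_2^2}{u_2}+\frac{d_0(z_1+z_2)^2}{u_3}\bigg)\ge c|z|^2.
$$
Thus H2 and H3 hold with $\Phi(u)=u$. The entry $(h''a)_{11}$ is unbounded as $u\to(\frac12,\frac12)$. Hence the condition $(h''a)_{ij}\le Cu_i^{s_i}u_j^{s_j}$, which is Assumption A6 of \cite{JuPt19}, fails for every choice of exponents. Our assumptions also hold if the $d_i$ are periodic functions of $y$ that are bounded above and below by positive constants. The coefficients are then not separable in general, and the rate $O(\eps)$ holds in cases (b) and (c) of Theorem \ref{thm2}.

\end{appendix}

\end{document}
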